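\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{frontmatter}

\title{On the global solutions of the Ishimori equation generated by a truncated dressing chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of the Ishimori equation whose dressing chain is truncated by a constant. From the chain of length two Garifullin and Habibullin obtained a solution with four arbitrary functions. Here chains of every finite length and semi-infinite chains are considered, and a necessary and sufficient condition for the absence of singularities is found. With no growth assumptions, the real nonsingular chains with zero boundary functions are put in one-to-one correspondence with compatible pairs of sign-regular measures on the plane. This gives existence, uniqueness and the exact lifespan for the Cauchy problem in this class. It also gives global bounded solutions that depend on $2m$ functions of one variable for any $m$, or on a function of two variables.
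\end{abstract}

\begin{keyword}
Ishimori equation \sep dressing chain \sep Toda type lattices \sep total positivity \sep Widder theorem
\MSC[2020] 35Q51 \sep 37K35 \sep 15B48
\end{keyword}

\end{frontmatter}

\section{Introduction}

A B\"acklund transformation of an integrable equation can be iterated, and the resulting lattice, the dressing chain, is a classical source of exact solutions \cite{Levi}. For equations in $1+2$ dimensions such chains were described in \cite{LSY,SY}. Habibullin and Khakimova \cite{HK1,HK2} showed that a short piece of the chain, cut off in an integrable way, yields explicit solutions with functional parameters.

Garifullin and Habibullin \cite{GH} applied this method to the Ishimori equation \cite{Ishimori}, which we write in characteristic variables as
\begin{equation}\label{ish}
\begin{aligned}
&S_t=-i\,S\times(S_{xx}+S_{yy})+2(h_xS_x-h_yS_y),\\
&h_{xy}=-\tfrac i2\,S\cdot(S_x\times S_y),\qquad S\in\mathbb{C}^3,\quad S\cdot S=1.
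\end{aligned}
\end{equation}
The factors $i$ can be removed by rescaling $t$ and $h$. They found that the dressing chain of \eqref{ish} is the Ferapontov--Shabat--Yamilov lattice \cite{Ferapontov,SY}
\begin{equation}\label{fsy}
u_{n,xy}=u_{n,x}u_{n,y}\left(\frac1{u_n-u_{n-1}}+\frac1{u_n-u_{n+1}}\right).
\end{equation}
Taking $u_0$ and $u_3$ constant, they expressed a solution of \eqref{ish} through four solutions of the one-dimensional heat equation. The denominators in their formulas may vanish. Global regularity was examined in \cite{GH} numerically, on one example.

In this paper only $u_0$ is required to be constant. The chain is then determined by one solution $f$ of a linear parabolic equation in two space variables. Our main result tells exactly when its first $N$ members are nonsingular. For the normalization of $h$ adopted in \cite{GH}, they are nonsingular for all real $x,y,t$ if and only if
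\[
f_x=\int e^{kx+ly+(k^2+l^2)t}\,d\alpha(k,l),\qquad f_y=\int e^{kx+ly+(k^2+l^2)t}\,d\beta(k,l),
\]
where $\alpha$ and $\beta$ are sign-regular measures of order $N$. This means that for each $n\le N$ the minors of order $n$ of the measure keep their sign and do not all vanish. The integral form is part of the conclusion: nothing is assumed about the behaviour of the solution at infinity. A similar description is obtained for $t>0$. The case $N=1$ settles the regularity question for all the real solutions of \cite{GH}.

As in the example of \cite{GH}, the variables $x,y,t$ and the stereographic coordinates of $S$ are real. Thus $S$ lies on a one-sheeted hyperboloid, and \eqref{ish} is a forward-backward parabolic system. Solutions with values in the real sphere are not considered.

The article is arranged as follows. In \S2 we define a regular step of the chain. In \S3 the truncated chain is integrated, and in \S4 the resulting determinants are related to total positivity. The classification, the Cauchy problem, bounded solutions and examples are discussed in \S5.

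Several of our ingredients are known. Determinant solutions of open Toda type chains go back to Darboux. For lattice \eqref{fsy} they were obtained by Demskoi \cite{D10,D25}, and chains with fixed ends were applied to the Davey--Stewartson equation in \cite{LY}. Section 3 adapts this technique to \eqref{ish}. Other constructions of solutions of the Ishimori equation can be found in \cite{KM,Imai}, and small data results for its hyperbolic-elliptic form in \cite{BIK,ZZ}. The idea that regularity is governed by total positivity is due to Kodama and Williams \cite{KW}, who proved it for KP solitons built from finitely many exponentials; for Toda solitons of this kind see \cite{BW,NHPR}. O'Connell and Warren \cite{OW} studied the same determinants as ours, and their positivity, for the fundamental solution of a one-dimensional heat equation. We also rely on the theorems of Widder and on results of P\'olya and Karlin, which are stated below. To our knowledge, the classification and the global results of \S5 are new.

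\section{The dressing chain of the Ishimori equation}

\subsection{The coupled system}

Following \cite{GH}, put
\begin{equation}\label{proj}
S=\frac1{u-v}\bigl(1-uv,\ i(1+uv),\ u+v\bigr).
\end{equation}
Then $S\times S_u=-iS_u$, $S\times S_v=iS_v$ and $S_u\cdot S_v=2(u-v)^{-2}$. Moreover, $S_{uu}=-2S_u/(u-v)$, $S_{vv}=2S_v/(u-v)$, and $S_{uv}$ is parallel to $S$. Hence \eqref{ish} becomes
\begin{equation}\label{sys}
\begin{aligned}
&u_t=-\Delta u+2(u_xh_x-u_yh_y)+2\rho|\nabla u|^2,\\
&v_t=\Delta v+2(v_xh_x-v_yh_y)+2\rho|\nabla v|^2,\\
&h_{xy}=\rho_xv_y-\rho_yv_x,\qquad \rho=\frac1{u-v},
\end{aligned}
\end{equation}
where $\Delta$ and $\nabla$ act in $x,y$. The system is invariant under simultaneous M\"obius transformations of $u$ and $v$, and the poles of these functions are not singularities of $S$. By a \emph{solution} on $\R^2\times I$, where $I$ is an interval, we therefore mean smooth maps $u,v$ into $\R\mathrm{P}^1$ with $u\ne v$ everywhere, together with a smooth real function $h$, which satisfy \eqref{sys}.

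\subsection{What is a regular step of the chain?}

The B\"acklund transformation of \cite{GH} is $(u,v,h)\mapsto(v,w,h^*)$, where
\begin{equation}\label{bt}
\sigma:=\frac1{v-w}=\rho+\theta,\qquad \theta=\frac{v_{xy}}{v_xv_y},\qquad h^*=h+\ln\left|\frac{v_x}{v_y}\right|.
\end{equation}
It commutes with M\"obius transformations, and $u,h$ can be recovered from $v,w,h^*$ by the same formulas. We call the step \eqref{bt} \emph{regular} if the derivatives $v_x$, $v_y$ of the map $v$ vanish nowhere. In that case $w$ and $h^*$ are smooth and $w\ne v$.

This condition is essentially necessary as well. Suppose that \eqref{bt} is defined on a dense set and extends to a smooth triple with $w\neq v$. Then $|v_x|=e^{h^*-h}|v_y|$, so $v_x$ and $v_y$ have the same zeros. Also $v_{xy}=\theta v_xv_y$ with a smooth $\theta$. Regarded as a linear equation for $v_x$, this shows that for fixed $t$ the zero set is a union of lines $x=\mathrm{const}$. In the same way it is a union of lines $y=\mathrm{const}$. So it is empty unless $v(\cdot,\cdot,t)$ is constant.

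For completeness let us verify that a regular step takes solutions to solutions. We work in a chart where $u,v,w$ are finite. From \eqref{bt},
\[
h^*_x=h_x+\frac{v_{xx}}{v_x}-\theta v_x,\qquad h^*_y=h_y-\frac{v_{yy}}{v_y}+\theta v_y .
\]
Therefore the second equation of \eqref{sys} for $(u,v,h)$ coincides with the first equation for $(v,w,h^*)$. Next, $(h^*-h)_{xy}=\theta_xv_y-\theta_yv_x$. This gives $h^*_{xy}=\sigma_xv_y-\sigma_yv_x$, which is the third equation for the new triple. Given the equation for $v$, the equations for $u$ and $w$ are equivalent, respectively, to
\begin{align}
\rho_t&=-\Delta\rho+2\dv(\rho^2\nabla v)+2(h_x\rho_x-h_y\rho_y),\label{rho}\\
\sigma_t&=\Delta\sigma+2\dv(\sigma^2\nabla v)+2(h^*_x\sigma_x-h^*_y\sigma_y).\label{sigma}
\end{align}
Write $v_t=Mv_x+\tilde Mv_y$, where $M=v_{xx}/v_x+2\rho v_x+2h_x$ and $\tilde M$ is obtained from $M$ by the symmetry $x\leftrightarrow y$, $h\to-h$. The third equation of \eqref{sys} gives
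\[
Z:=M_y/v_y=(\sigma+\rho)_x+(\sigma^2-\rho^2)v_x .
\]
The contribution of the term $Mv_x$ to $\theta_t$ equals
\begin{align*}
M\theta_x+Z_x+Z\frac{v_{xx}}{v_x}={}&\bigl[\sigma_{xx}+2(\sigma^2v_x)_x+2h_x^*\sigma_x\bigr]\\
&-\bigl[-\rho_{xx}+2(\rho^2v_x)_x+2h_x\rho_x\bigr].
\end{align*}
The contribution of $\tilde Mv_y$ is symmetric to it. Thus $\theta_t$ is the difference of the right-hand sides of \eqref{sigma} and \eqref{rho}, and \eqref{sigma} follows from \eqref{rho}.

Iterating \eqref{bt} we get the \emph{members} $(u_n,u_{n+1},h_n)$ of the chain, and the functions $u_n$ satisfy \eqref{fsy}. The vector \eqref{proj} of the $n$-th member is denoted by $S_n$.

\section{Exact solutions of the truncated chain}

\subsection{Truncation at one point}

Let $u_0$ be constant. After a M\"obius transformation we may take $u_0=\infty$. Then $f:=u_1$ is finite, $\rho=0$, and \eqref{sys} reduces to $h_{0,xy}=0$ and
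\begin{equation}\label{lin}
f_t=f_{xx}+f_{yy}+a(x,t)f_x+b(y,t)f_y,\qquad a=2h_{0,x},\quad b=-2h_{0,y}.
\end{equation}
We call $a,b$ the \emph{boundary functions}. The chain is \emph{normalized} if $h_0=0$, as in \cite{GH}; then \eqref{lin} is the heat equation. The chain is \emph{regular to depth} $N\ge1$ if the $N$ steps leading to the members $n=1,\dots,N$ are regular.

For a function $g(x,y)$ put $D_n[g]=\det(\partial_x^i\partial_y^jg)_{i,j=0}^{n-1}$ and $D_0=1$. Let
\[
P_n=D_n[f],\quad A_n=D_n[f_x],\quad B_n=D_n[f_y],\quad C_n=D_n[f_{xy}],\quad C_{-1}=0 .
\]
The Desnanot--Jacobi identity reads
\begin{equation}\label{J1}
P_nC_n-P_{n+1}C_{n-1}=A_nB_n .
\end{equation}
Let $W$ denote the Wronskian with respect to $y$ and put $f_i=\partial_x^if$. Then
\begin{align*}
P_n&=W(f,f_1,\dots,f_{n-1}),& A_n&=W(f_1,\dots,f_n),\\
B_n&=W(1,f,f_1,\dots,f_{n-1}),& C_n&=W(1,f_1,\dots,f_n).
\end{align*}
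We apply Jacobi's identity $W\bigl(W(\Phi,\varphi),W(\Phi,\psi)\bigr)=W(\Phi)W(\Phi,\varphi,\psi)$ twice with $\Phi=(f_1,\dots,f_{n-1})$ and once with $\Phi=(1,f_1,\dots,f_{n-2})$. This gives
\begin{equation}\label{J2}
\begin{gathered}
W(C_{n-1},P_n)=A_{n-1}B_n,\qquad W(C_{n-1},A_n)=A_{n-1}C_n,\\
W(B_{n-1},C_{n-1})=B_nC_{n-2}.
\end{gathered}
\end{equation}
The last relation is trivial for $n=1$. The same identities hold with $x\leftrightarrow y$ and $A\leftrightarrow B$.

Let us prove by induction that
\begin{equation}\label{uh}
u_n=\frac{P_n}{C_{n-1}},\qquad u_{n+1}=\frac{P_{n+1}}{C_n},\qquad h_n=h_0+\ln\left|\frac{A_n}{B_n}\right| .
\end{equation}
This is true for $n=0$. Assume it for the member $n-1$, and assume that $A_{n-1}B_{n-1}$ has no zeros. By \eqref{J1} the functions $P_n$ and $C_{n-1}$ have no common zeros. For $v=u_n$ we obtain from \eqref{J2}
\begin{equation}\label{der}
v_x=\frac{A_nB_{n-1}}{C_{n-1}^2},\qquad v_y=\frac{A_{n-1}B_n}{C_{n-1}^2}.
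\end{equation}
For $1/v$ the denominators are replaced by $-P_n^2$. Hence the next step is regular exactly when $A_nB_n$ has no zeros. In that case the set $C_{n-1}\neq0$ is dense, and on it \eqref{J2} yields
\[
\theta=\frac{(\ln|v_x|)_y}{v_y}=\frac{C_{n-1}C_n}{A_nB_n}-\frac{C_{n-2}C_{n-1}}{A_{n-1}B_{n-1}} .
\]
By \eqref{J1} the subtracted fraction is $\rho$. So the first fraction is $\sigma$, and \eqref{J1} gives $w=P_{n+1}/C_n$. The formula for $h_n$ follows from \eqref{der}, and the induction is complete. Substituting into \eqref{proj} we find
\begin{equation}\label{Sn}
\begin{gathered}
S_n^1=\frac{C_{n-1}C_n-P_nP_{n+1}}{A_nB_n},\qquad S_n^2=i\,\frac{C_{n-1}C_n+P_nP_{n+1}}{A_nB_n},\\
S_n^3=\frac{P_nC_n+P_{n+1}C_{n-1}}{A_nB_n}.
\end{gathered}
\end{equation}
The computation is local, so these formulas solve \eqref{ish} near any point where $A_jB_j\ne0$ for $j\le n$.

\subsection{Truncation at two points}\label{two}

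Let the chain be regular to depth $m$ and let $u_{m+1}$ be a constant $c\ne u_0$. Subtracting $c$ from all $u_n$, we may assume $c=0$. Then $P_{m+1}\equiv0$, and $P_m$ has no zeros by \eqref{J1}. Hence there are unique smooth functions $\omega_i$ such that
\[
\partial_x^m\partial_y^jf=\sum_{i<m}\omega_i\,\partial_x^i\partial_y^jf,\qquad j=0,\dots,m.
\]
Differentiating the first $m$ of these relations in $y$, we get $\omega_{i,y}=0$. So $f$ solves an ordinary differential equation in $x$ whose coefficients do not depend on $y$. Thus $f=p(x,t)\cdot r(y,t)$, where $p$ and $r$ are smooth $m$-vectors. Their Wronskians do not vanish, since their product is $P_m$.

Separation of variables in \eqref{lin} now gives
\[
p_t-p_{xx}-ap_x=\Omega(t)p,\qquad r_t-r_{yy}-br_y=-\Omega(t)^{\top}r
\]
with some matrix $\Omega$. It is removed by the change $p\to\Psi^{-1}p$, $r\to\Psi^\top r$, where $\Psi'=\Omega\Psi$. Therefore
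\begin{equation}\label{rank}
f=c+\sum_{i=1}^mp_ir_i,\qquad p_{i,t}=p_{i,xx}+ap_{i,x},\quad r_{i,t}=r_{i,yy}+br_{i,y}.
\end{equation}
Conversely, \eqref{rank} implies $P_{m+1}=cC_m$, that is, $u_{m+1}=c$. We have proved the following statement.

\begin{theorem}\label{T1}
Up to M\"obius transformations, the chains with constant $u_0$ are given by \eqref{uh} and \eqref{Sn}, where $f$ is an arbitrary solution of \eqref{lin}. Such a chain is regular to depth $N$ if and only if $A_n$ and $B_n$ have no zeros for $1\le n\le N$. A chain regular to depth $m$ has $u_{m+1}=c\ne\infty$ if and only if $f$ is of the form \eqref{rank}.
\end{theorem}

The solution of \cite{GH} is the case $m=2$, $n=1$, $h_0=0$.

\section{On the relation between the determinants $D_n$ and total positivity}

Leibniz's rule and the chain rule show that
\begin{equation}\label{cov}
D_n\bigl[\xi(x)\eta(y)\,g(X(x),Y(y))\bigr]=(\xi\eta)^n(X'Y')^{n(n-1)/2}D_n[g](X,Y).
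\end{equation}
Put $\Lambda_n=\{k\in\R^n: k_1<\dots<k_n\}$ and $V(k)=\prod_{i<j}(k_j-k_i)$.

We first recall a classical fact \cite{Polya}, \cite[Ch.~2]{Karlin}, together with its short proof. Suppose that the Wronskians $W(\varphi_1,\dots,\varphi_j)$, $j\le n$, have no zeros on an interval. Put $\psi_i=(\varphi_{i+1}/\varphi_1)'$. Then $W(\psi_1,\dots,\psi_{j-1})=\varphi_1^{-j}W(\varphi_1,\dots,\varphi_j)$ and
\[
\det\bigl(\varphi_i(x_j)\bigr)=\prod_j\varphi_1(x_j)\int_{x_1}^{x_2}\!\!\dots\int_{x_{n-1}}^{x_n}\det\bigl(\psi_i(s_j)\bigr)\,ds_{n-1}\dots ds_1 .
\]
Induction on $n$ gives part (a) of the next lemma. Part (b) follows by applying (a) first to the functions $\partial_y^{j}g(\cdot,y)$ and then to the functions $g(x_i,\cdot)$.

\begin{lemma}\label{L1}
(a) Under the above assumption $\det(\varphi_i(x_j))$ is nonzero for $x_1<\dots<x_n$ and has the sign of $W(\varphi_1,\dots,\varphi_n)$.

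(b) If $D_1[g],\dots,D_n[g]$ have no zeros in a rectangle, then for increasing $x_i$ and $y_j$ the determinant $\det(g(x_i,y_j))$ is nonzero and has the sign of $D_n[g]$.
\end{lemma}

Let $\gamma$ be a Radon measure of constant sign on $\R^2$. Its $n$-th \emph{compound} is the signed measure
\[
\gamma^{[n]}(dk,dl)=\sum_{\pi}\sgn\pi\prod_{i=1}^n\gamma(dk_i,dl_{\pi(i)})\qquad\text{on }\Lambda_n\times\Lambda_n,
\]
where $\pi$ runs over all permutations of $1,\dots,n$. If $\gamma$ has a density $g$, then $\gamma^{[n]}$ has the density $\det(g(k_i,l_j))$. If $\gamma$ has finite support, the masses of $\gamma^{[n]}$ are the minors of the matrix of masses of $\gamma$.

We say that $\gamma$ is \emph{sign-regular of order} $N$, and write $\gamma\in\SR_N$, if each of the measures $\gamma^{[1]},\dots,\gamma^{[N]}$ is nonzero and of constant sign. The sign may depend on $n$. Multiplication by a positive continuous weight $\xi(k)\eta(l)$ does not change this property.

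Suppose that $g=\int e^{kx+ly}d\gamma$ converges for all $x,y$. Expanding the determinant and symmetrizing, we get
\[
D_n[g]=\frac1{n!}\int V(k)V(l)\prod_{i=1}^ne^{k_ix+l_iy}\,d\gamma(k_i,l_i).
\]
After ordering the $k_i$ and the $l_i$ this becomes
\begin{equation}\label{CB}
D_n[g]=\int_{\Lambda_n\times\Lambda_n}V(k)V(l)\,e^{x\sum k_i+y\sum l_i}\,d\gamma^{[n]} .
\end{equation}
Hence for $\gamma\in\SR_N$ the functions $D_1[g],\dots,D_N[g]$ have no zeros.

Now let $G_t=(4\pi t)^{-1}e^{-(x^2+y^2)/4t}$, and assume that
\begin{equation}\label{gauss}
\int e^{-(k^2+l^2)/4t}\,d|\gamma|<\infty\qquad\text{for }0<t<T.
\end{equation}
We have
\[
G_t*\gamma=G_t(x,y)\int e^{(kx+ly)/2t}\,e^{-(k^2+l^2)/4t}\,d\gamma .
\]
By \eqref{cov} and \eqref{CB}, the determinant $D_n[G_t*\gamma]$ has no zeros if $\gamma\in\SR_N$ and $n\le N$. It vanishes identically if $\gamma^{[n]}=0$.

Conversely, suppose that $D_n[G_t*\gamma]$ has no zeros on $\R^2\times(0,T)$ for all $n\le N$, and let $\varepsilon_n$ be its sign. Lemma~\ref{L1} gives $\varepsilon_n(G_t*\gamma)^{[n]}\ge0$. As $t\to0$, the measures $G_t*\gamma$ converge to $\gamma$ vaguely, that is, on continuous test functions with compact support. They have constant sign, so their tensor powers converge vaguely too. Hence so do their compounds on the open set $\Lambda_n\times\Lambda_n$. It follows that $\varepsilon_n\gamma^{[n]}\ge0$. Finally, $\gamma^{[n]}\neq0$ because $D_n[G_t*\gamma]\ne0$. Thus we have

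\begin{lemma}\label{L2}
Let $\gamma$ have constant sign and satisfy \eqref{gauss}. Then $\gamma\in\SR_N$ if and only if $D_1[G_t*\gamma],\dots,D_N[G_t*\gamma]$ have no zeros for $0<t<T$.
\end{lemma}

\section{Global solutions to the Ishimori equation}

Put $E=e^{kx+ly+(k^2+l^2)t}$ and let $0<T\le\infty$. We use two forms of Widder's theorem for a nonnegative solution $g$ of the equation $g_t=\Delta g$.
\begin{itemize}
\item[(W1)] If $g$ is defined on $\R^2\times(0,T)$, then $g=G_t*\gamma$ for a unique measure $\gamma\ge0$ satisfying \eqref{gauss} \cite{W44,Aronson}.
\item[(W2)] If $g$ is defined on $\R^2\times(-\infty,T)$, then $g=\int E\,d\gamma$ for a unique measure $\gamma\ge0$ \cite{W63,LZ}.
\end{itemize}
We also need a simple observation. If $g$ and $\tilde g$ solve the heat equation and $g_y=\tilde g_x$, then the form
\begin{equation}\label{form}
g\,dx+\tilde g\,dy+(g_x+\tilde g_y)\,dt
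\end{equation}
is closed. Its primitive $f$ is the only solution of the heat equation, up to an additive constant, with $f_x=g$ and $f_y=\tilde g$.

\subsection{Solutions defined for all negative times}

Let a normalized chain be regular to depth $N$ on $\R^2\times(-\infty,T)$. The functions $A_1=f_x$ and $B_1=f_y$ solve the heat equation and have no zeros. By (W2),
\begin{equation}\label{rep}
f_x=\int E\,d\alpha,\qquad f_y=\int E\,d\beta,
\end{equation}
where $\alpha$ and $\beta$ are measures of constant sign. Convergence of these integrals is equivalent to the first of the conditions
\begin{equation}\label{cond}
\int e^{(k^2+l^2)t}\,d(|\alpha|+|\beta|)<\infty\ \text{ for all } t<T,\qquad l\alpha=k\beta .
\end{equation}
The second condition follows from $f_{xy}=f_{yx}$ and the uniqueness of the Laplace transform.

The measures can be recovered from the remote past. Indeed, completing the square in \eqref{rep} we get, for $s>0$,
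\begin{equation}\label{inv}
(G_{1/(4s)}*\alpha)(x,y)=\frac s\pi\,e^{-s(x^2+y^2)}f_x(2sx,2sy,-s).
\end{equation}
By \eqref{cov} and Theorem~\ref{T1}, the determinants $D_1,\dots,D_N$ of the right-hand side have no zeros. Lemma~\ref{L2} then shows that $\alpha\in\SR_N$. In the same way $\beta\in\SR_N$.

Conversely, let $\alpha,\beta\in\SR_N$ satisfy \eqref{cond}. The form \eqref{form} defines a solution $f$ of the heat equation with the derivatives \eqref{rep}. Applying \eqref{CB} to the measures $e^{(k^2+l^2)t}\alpha$ and $e^{(k^2+l^2)t}\beta$, we see that $A_nB_n$ has no zeros for $n\le N$. We arrive at the main result of the paper.

\begin{theorem}\label{T2}
A normalized chain is regular to depth $N$ on $\R^2\times(-\infty,T)$ if and only if \eqref{rep} holds with measures $\alpha,\beta\in\SR_N$ satisfying \eqref{cond}. Every such pair of measures occurs, and it determines $f$ uniquely up to an additive constant. For $T=\infty$ this describes all normalized chains that are regular to depth $N$ for all real $x,y,t$.
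\end{theorem}

The relation $l\alpha=k\beta$ can be solved explicitly. The reflections $x\to-x$ and $y\to-y$ are symmetries of \eqref{sys}, so we may assume $\alpha,\beta\ge0$. Where $kl<0$, the two sides of the relation have opposite signs, so both measures vanish there. On the set $\{kl\ge0\}\setminus\{0\}$ put $\mu=(\alpha+\beta)/|k+l|$. Then
\[
\alpha=c_1\delta+|k|\mu,\qquad \beta=c_2\delta+|l|\mu,
\]
where $\delta$ is the unit mass at the origin and $c_1,c_2\ge0$. Consequently,
\begin{equation}\label{LK}
f=c_0+c_1x+c_2y+\int\sgn(k+l)\,(E-1)\,d\mu .
\end{equation}
If $c_1=c_2=0$ and $\mu$ is a finite measure with no mass on the axes, the regularity condition is simply $\mu\in\SR_N$.

The length of the chain can also be read from the measures. By \eqref{der}, a chain regular to depth $m$ has constant $u_{m+1}$ exactly when $A_{m+1}\equiv B_{m+1}\equiv0$. This is equivalent to $\alpha^{[m+1]}=\beta^{[m+1]}=0$. One implication follows from \eqref{CB}. For the other, the argument of \S\ref{two} shows that $f_x$ and $f_y$ are sums of $m$ products of a function of $x$ and a function of $y$. Their compounds of order $m+1$ therefore vanish, and we let $s\to\infty$ in \eqref{inv}.

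\subsection{The Cauchy problem}

On the interval $0<t<T$ we use (W1) instead of (W2). By Lemma~\ref{L2}, a normalized chain is regular to depth $N$ exactly when
\begin{equation}\label{rep2}
f_x=G_t*\alpha,\qquad f_y=G_t*\beta,
\end{equation}
where $\alpha,\beta\in\SR_N$ satisfy \eqref{gauss}. Letting $t\to0$ in $f_{xy}=f_{yx}$, we obtain $\partial_l\alpha=\partial_k\beta$ in the sense of distributions. Conversely, test this relation on $G_t(x-k,y-l)$ multiplied by a cutoff function, and remove the cutoff using \eqref{gauss}. This gives $(G_t*\alpha)_y=(G_t*\beta)_x$, so $f$ is determined by \eqref{form}.

The steps \eqref{bt} are invertible and contain no time derivatives. Hence prescribing a member of the chain at $t=0$ amounts to prescribing $f^0=f|_{t=0}$. Let $f^0$ be smooth and regular to depth $N$, that is, let $D_n[f^0_x]$ and $D_n[f^0_y]$ have no zeros for $n\le N$. Put
\[
T_*=\sup\Bigl\{t>0:\ \iint e^{-(x^2+y^2)/4t}\bigl(|f^0_x|+|f^0_y|\bigr)\,dx\,dy<\infty\Bigr\},
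\]
with $T_*=0$ if the set is empty. By Lemma~\ref{L1} the measures with densities $f^0_x$ and $f^0_y$ belong to $\SR_N$. So \eqref{rep2} defines a regular chain for $0<t<T_*$. The densities are smooth, hence the functions \eqref{rep2} are smooth up to $t=0$. The constant in $f$ is fixed by the initial condition.

On the other hand, any regular normalized chain on $[0,T)$ with these data has the form \eqref{rep2}. Its measures are the limits of $f_x$ and $f_y$ as $t\to0$, so they are the ones just described. Thus $T\le T_*$ by \eqref{gauss}, and the chain coincides with the one constructed. Let us summarize.

\begin{theorem}\label{T3}
(a) Formula \eqref{rep2} is a one-to-one correspondence between the normalized chains regular to depth $N$ on $\R^2\times(0,T)$, with $f$ taken modulo constants, and the pairs $\alpha,\beta\in\SR_N$ satisfying \eqref{gauss} and $\partial_l\alpha=\partial_k\beta$.

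(b) Let $f^0$ be smooth and regular to depth $N$. A normalized chain with these initial data, regular to depth $N$ on $\R^2\times[0,T)$, exists if and only if $T\le T_*$. It is unique.
\end{theorem}

The lifespan does not depend on $N$, and it can take any positive value. For instance, $f^0=\int_0^{x+y}e^{s^2/8T}ds$ is regular to every depth by \eqref{cov}, and for it $T_*=T$.

\subsection{Bounded solutions}

Let us compactify the plane by means of the coordinates $X=e^x/(1+e^x)$ and $Y=e^y/(1+e^y)$. Suppose that $f^0=F(X,Y)$, where $F$ is smooth on the closed square $Q=[0,1]^2$ and
\begin{equation}\label{closed}
D_n[F_X]\,D_n[F_Y]\ne0\quad\text{on } Q,\qquad n=1,\dots,N.
\end{equation}
Here the determinants are computed in $X,Y$. By \eqref{cov}, this condition does not depend on the choice of smooth coordinates on the two segments. Moreover, the numerators and the denominator in \eqref{Sn} all acquire the same factor $(X'Y')^{n^2}$. So \eqref{Sn} may be computed in $X,Y$ as well.

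The gradient of $f^0$ is bounded, so $T_*=\infty$ and
\[
f(x,y,t)=\iint G_1(k,l)\,f^0(x+k\sqrt t,\,y+l\sqrt t)\,dk\,dl .
\]
The shift $x\to x+s$ acts on $[0,1]$ as $X\to e^sX/(1-X+e^sX)$, and the derivatives of this map grow at most exponentially in $|s|$. Hence $f$ and all its derivatives in $X,Y$ are continuous on $Q\times[0,\infty)$. Let us show that \eqref{closed} persists for $t>0$. Inside $Q$ this follows from Theorem~\ref{T3}.

Near the side $X=0$ we use the coordinates $z=e^x$ and $y$. Put $d_j(y,t)=\partial_z^jf|_{z=0}$. A shift of $x$ multiplies $z$ by a constant, and therefore
\[
d_j(\cdot,t)=e^{j^2t}K_t*d_j(\cdot,0),
\]
where $K_t$ is the one-dimensional heat kernel. On this side the two determinants in \eqref{closed} are $W(d_1,\dots,d_n)$ and $W(d_{0,y},\dots,d_{n-1,y})$. They have no zeros at $t=0$ for $n\le N$. For bounded functions $\varphi_i$ we have
\begin{multline*}
W(K_t*\varphi_1,\dots,K_t*\varphi_n)(y)\\
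=(2t)^{-n(n-1)/2}\int_{\Lambda_n}V(s)\det\bigl(\varphi_i(s_j)\bigr)\prod_jK_t(y-s_j)\,ds .
\end{multline*}
So by Lemma~\ref{L1}(a) these Wronskians have no zeros for $t>0$. The other three sides are treated in the same way.

At a corner we use the coordinates $e^{\pm x}$, $e^{\pm y}$. The Taylor coefficient of $f$ with indices $i,j$ is multiplied by $e^{(i^2+j^2)t}$, so the determinants are multiplied by positive numbers. Thus the denominator in \eqref{Sn} has no zeros on $Q\times[0,\infty)$, and we obtain

\begin{theorem}\label{T4}
Under condition \eqref{closed} the solutions $S_1,\dots,S_N$ of the Ishimori equation are smooth for all $t\ge0$ and extend continuously to $Q\times[0,\infty)$. In particular, they are bounded on $\R^2\times[0,T]$ for every finite $T$.
\end{theorem}

\subsection{Nonzero boundary functions}

Global existence does not depend on the normalization. Let $a,b$ and all their derivatives be bounded on $\R\times[0,T]$, where $T<\infty$. Let $f^0$ be regular to depth $N$ and have bounded derivatives of all positive orders. By the linear theory \cite{Friedman}, equation \eqref{lin} has a solution with these data whose derivatives are bounded too.

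The function $g=f_x$ satisfies $g_t=(L_x+L_y)g$, where $L_x=\partial_x^2+a\partial_x+a_x$ and $L_y=\partial_y^2+b\partial_y$. As in the Karlin--McGregor argument \cite{KMcG,OW}, the determinant $\Phi=\det(g(x_i,y_j,t))$ of order $n\le N$ solves
\[
\Phi_t=\sum_{i=1}^n(L_{x_i}+L_{y_i})\Phi\qquad\text{in }\Lambda_n\times\Lambda_n .
\]
It is bounded, it vanishes on the boundary, and at $t=0$ it has a constant sign $\varepsilon_n$ by Lemma~\ref{L1}. The maximum principle gives $\varepsilon_n\Phi\ge0$. Dividing by $V(x)V(y)$ and letting the points merge, we get $\varepsilon_nA_n\ge0$.

Let us show by induction that this inequality is strict. Suppose that the member $(u,v,h)=(u_{n-1},u_n,h_{n-1})$ has been obtained by regular steps. Differentiate the second equation of \eqref{sys} in $x$ and eliminate $h_{xy}$. For $q=v_x$ this gives
\[
q_t=\Delta q+(4\rho v_x+2h_x)q_x+(4\rho v_y-2h_y)q_y+2(h_{xx}+\nabla\rho\cdot\nabla v)\,q .
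\]
By \eqref{der}, in any chart $q$ differs from $A_n$ by a smooth nonvanishing factor. So $q$ does not change sign locally, and the strong maximum principle applies. It propagates a zero of $A_n$ back to $t=0$, which is impossible. The function $B_n$ is treated in the same way.

Finally, for any regular chain the functions $f_x$ and $f_y$ have constant sign. Nonnegative solutions of a uniformly parabolic equation with bounded smooth coefficients are determined by their initial data \cite{Aronson}. Hence $\nabla f$ is unique, and by \eqref{lin} so is $f$. This proves

\begin{theorem}\label{T5}
For $a,b$ and $f^0$ as above, there is exactly one chain with these boundary functions and initial data which is regular to depth $N$ on $\R^2\times[0,T]$.
\end{theorem}

\subsection{Examples}

Each of the first two examples is used in two ways. A function $F$ satisfying \eqref{closed} gives bounded solutions for $t\ge0$ by Theorem~\ref{T4}. If $D_n[F]>0$ on $Q$ for $n\le N$, then the measure $\mu=F(k-1,l-1)\,dk\,dl$ on $[1,2]^2$ belongs to $\SR_N$ by Lemma~\ref{L1}. Formula \eqref{LK} with $c_1=c_2=0$ then gives solutions that are smooth for all real $x,y,t$.

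\emph{1. Chains of arbitrary length.} Let $F=\sum_{i=1}^m\varphi_i(X)\psi_i(Y)$. By the Cauchy--Binet formula, $D_n[F]$, $D_n[F_X]$ and $D_n[F_Y]$ are sums of products of Wronskians. For $\varphi_i=(1+X)^i$ and $\psi_i=(1+Y)^i$ all these Wronskians are positive when $n\le m$, because the Wronskian of the powers $(1+X)^{i_j}$ equals $V(i)$ times a power of $1+X$. Positivity persists for all smooth $\varphi_i,\psi_i$ close to these in $C^m[0,1]$. We obtain global solutions of the form \eqref{rank} that depend on $2m$ functions ranging over an open set.

\emph{2. An arbitrary function of two variables.} Take any smooth function $U$ on $Q$ and put
\[
F=\exp\bigl(\lambda(1+X)(1+Y)+U(X,Y)\bigr).
\]
Let $g$ be one of $F$, $F_X$, $F_Y$. For large $\lambda$ we have $g>0$ and $(\ln g)_{XY}=\lambda+O(1)$, where the remainder is bounded together with each of its derivatives. Put $\kappa_n=D_{n+1}[g]D_{n-1}[g]/D_n[g]^2$ and $\kappa_0=0$. The Desnanot--Jacobi identity gives $\kappa_n=(\ln D_n[g])_{XY}$, whence
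\[
\kappa_{n+1}=2\kappa_n-\kappa_{n-1}+(\ln\kappa_n)_{XY}.
\]
By induction $\kappa_n=n\lambda+O(1)$. So for every $U$ and $N$, all $D_n[g]$ with $n\le N$ are positive once $\lambda$ is large enough.

\emph{3. Infinite chains.} Let $\mu\ge0$ have infinite compact support on a strictly increasing curve in the quadrant $k,l>0$. Only the identity permutation contributes to $\mu^{[n]}$, so $\mu\in\SR_N$ for all $N$. Every member of the chain is then smooth for all real $x,y,t$.

\emph{4. The example of \cite{GH}.} Put $\vartheta(x)=\arctan e^x$, which is a smooth coordinate on $[-\infty,\infty]$. The data used in \cite{GH} give
\[
f^0=5\bigl(\vartheta(x)+\tfrac9{10}\bigr)\bigl(\vartheta(y)+\tfrac75\bigr)-\tfrac3{10}.
\]
Condition \eqref{closed} holds with $N=1$, so Theorem~\ref{T4} confirms the numerical observation made there. Note that $u_2\equiv-3/10$, so this chain actually has length one. In Example 1, by contrast, none of the functions $u_1,\dots,u_m$ has a critical point.

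\emph{5. The intermediate members cannot be ignored.} For the solution $f=e^{-8t}\cos2(x-y)+e^{-2t}\cos(x+y)$ of the heat equation we find
\[
A_2,\,B_2=16e^{-16t}-e^{-4t}\pm6e^{-10t}\sin(x+y)\sin2(x-y).
\]
Both functions are positive for $e^{6t}<2$. By continuity from the dense set $A_1B_1\neq0$, the pair $(S_2,h_2)$ is a smooth doubly periodic solution of \eqref{ish} for these $t$. At $t=\frac16\ln2$ the function $h_2$ becomes singular at isolated points. So the smoothness of a single member is not preserved in time, whereas by Theorem~\ref{T3} the regularity of the whole segment of the chain is preserved up to $T_*$. Here the first step is irregular from the outset, since $f_x$ has zeros.

\section*{Conclusion}

The dressing chain of the Ishimori equation provides both explicit solutions and an exact test for their regularity. We have described all real normalized chains with a constant end that are regular to a given depth, on a finite time interval, on a half-line and on the whole time axis. In each case they are parametrized by sign-regular measures. The solution of \cite{GH} is the first nontrivial case of this description. For nonzero boundary functions we have proved global solvability of the Cauchy problem, but we have no classification of the chains that exist for all negative times. Chains that are infinite in both directions also lie outside the present method.

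\end{document}
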